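\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{{\mathfrak{p}}}
\newcommand{\q}{{\mathfrak{q}}}
\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\xx}{{\underline{x}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{main}{Main Theorem}

\begin{document}

\title{On a theorem of Huneke and Leuschke}
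\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Auslander--Reiten conjecture predicts that a finitely generated module $M$ over a commutative Noetherian ring $R$ is projective when $\Ext_R^i(M,M\oplus R)=0$ for all $i\geq 1$. Huneke and Leuschke proved an effective version for a large class of Cohen--Macaulay rings. We give a short proof of their theorem, in the general form due to Kimura, by computing the trace of one endomorphism of a syzygy. The proof works in every characteristic and uses no canonical module, no dualizing complex, and no induction on dimension.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

In their work on Nakayama's conjecture, M.~Auslander and I.~Reiten \cite{AR} proposed that the vanishing of $\Ext$ should detect the projective modules over an Artin algebra. A counterexample in that setting has recently been announced \cite{OAI}. Our concern is the commutative version, which goes back to Auslander, S.~Ding, and \O.~Solberg \cite{ADS}.

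\begin{conj*}[AR]
A finitely generated module $M$ over a commutative Noetherian ring $R$ is projective provided $\Ext_R^i(M,M\oplus R)=0$ for every $i\geq 1$.
\end{conj*}

Complete intersections were settled in \cite{ADS}. C.~Huneke and G.~Leuschke \cite{HL} treated Cohen--Macaulay quotients, by locally regular sequences, of locally excellent rings $S$ which are complete intersections in codimension one. They bounded the number of $\Ext$ modules that need to vanish, assuming that $S$ is Gorenstein or contains $\Q$ and that $M$ has constant rank. Their proof uses multiplicities to show that the tensor product of $M$, its dual, and the canonical module is maximal Cohen--Macaulay.

T.~Araya \cite{Araya} found a short argument for Gorenstein rings, based on Auslander--Reiten duality, and H.~Dao, M.~Eghbali, and J.~Lyle \cite[Theorem 3.14]{DEL} found an elementary one for rings containing $\Q$. K.~Kimura, Y.~Otake, and R.~Takahashi \cite[Corollary 3.11]{KOT} showed that neither assumption is needed, nor is constant rank; they use canonical duality, Auslander transposes, and a spectral sequence. By an analysis of the dualizing complex, Kimura \cite[Corollary 2.14]{Kimura} then relaxed the Cohen--Macaulay hypothesis. We prove the theorem of Huneke and Leuschke in this last form.

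\begin{main}
Let $S$ be a locally excellent ring of dimension $d$ whose localizations at primes of height at most one are complete intersections, and let $R$ be the quotient of $S$ by a locally regular sequence. Suppose that $R$ is Cohen--Macaulay or, more generally, that $S_\q$ satisfies Serre's condition $(S_2)$ for each $\q\in\Spec R\subseteq\Spec S$. If a finitely generated $R$-module $M$ satisfies
\begin{equation}\label{ext}
\begin{split}
\Ext_R^i(M,M)&=0\quad\text{for } 1\leq i\leq\max\{2,d-1\},\\
\Ext_R^i(M,R)&=0\quad\text{for } 1\leq i\leq 2d+1,
\end{split}
\end{equation}
then it is projective.
\end{main}

In \cite{HL} the first range is printed as $1\leq i\leq d$. For $d\geq2$ that statement is contained in the one above, and for $d=0$ it holds by the definition of constant rank. For $d=1$ the printed range is a known misprint: the proof in \cite{HL} needs $\Ext_R^2(M,M)=0$, and the range should be $1\leq i\leq\max\{2,d\}$ \cite[footnote to Remark 3.14]{KOT}. We prove the corrected statement, and make no claim about the uncorrected case $d=1$. That case would include the Huneke--Wiegand conjecture for excellent complete intersection domains of dimension one, which is open; see \cite[\S5]{CGI}.

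The argument also recovers the following result, whose second part is \cite[Corollary 1.2]{Kimura}.

\begin{cor}\label{normal}
AR holds for the rings $R$ of the Main Theorem, and for all normal rings.
\end{cor}

The closest earlier proof is that of \cite{DEL}. As is done there, we pass to a high syzygy $L$ of $M$, reduce its endomorphisms modulo a maximal regular sequence, and compare the socle with the trace map of \cite[Appendix A]{HL}. Both papers use the trace of the identity, which is the rank, and they assume $\Q\subseteq R$ in order to invert it. The new step is to use instead an endomorphism $u\mapsto f(u)v$ of $L$. Its trace is $f(v)$ in every characteristic, and we can arrange that the endomorphism vanishes modulo the regular sequence while $f(v)$ does not. This observation replaces the duality arguments of \cite{HL,KOT,Kimura} and their inductions on dimension. The reduction from $R$ to $S$ follows \cite{ADS,HL,KOT}.

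Section~\ref{proof} contains that reduction, two dimension-shifting lemmas, and the trace computation. The known constructions of the trace and of liftings are proved in an appendix, so that the paper relies only on textbook facts.

Rings are commutative and Noetherian, and modules are finitely generated. Over a local ring $R$, we write $\syz^nM$ for the $n^{\text{th}}$ syzygy in a minimal free resolution of $M$. Applying Nakayama's Lemma to the dual of the last map in such a resolution gives
\begin{equation}\label{fpd}
0<p=\pd_RM<\infty\quad\Longrightarrow\quad\Ext_R^p(M,R)\neq0.
\end{equation}

\section{Proof of the Main Theorem}\label{proof}

Localizing at a prime of $R$, we may take $S$ to be an excellent local ring of dimension at most $d$ which satisfies $(S_2)$. Then
\begin{equation}\label{ci}
S_\p\text{ is a complete intersection whenever }\depth S_\p\leq1.
\end{equation}
This property passes to the completion. Indeed, suppose $\depth\hat S_P\leq 1$ and put $\p=P\cap S$. The map $S_\p\to\hat S_P$ is flat and local, so $\depth S_\p\leq1$, and its closed fiber is regular by excellence. A flat local extension of a complete intersection with regular closed fiber is a complete intersection \cite[Remark 2.3.5]{BH}. Since completion preserves (\ref{ext}) and reflects freeness, we may assume from now on that $S$ is complete and satisfies (\ref{ci}).

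The first lemma, a form of \cite[Lemma 1.1]{HL}, moves the problem from $R$ to $S$.

\begin{lemma}\label{lift}
Let $R$ be the quotient of a complete local ring $T$ by a regular sequence, and let $M$ be an $R$-module with $\Ext_R^2(M,M)=0$. There is a $T$-module $N$ such that $R\otimes_TN\cong M$ and, for each $i\geq1$,
\begin{align*}
\Ext_R^i(M,M)=0&\ \Longrightarrow\ \Ext_T^i(N,N)=0,\\
\Ext_R^i(M,R)=0&\ \Longrightarrow\ \Ext_T^i(N,T)=0.
\end{align*}
\end{lemma}

\begin{proof}
The conclusion includes $\Ext_T^2(N,N)=0$, so we can proceed one element at a time and assume $R=T/(y)$. Proposition~\ref{ADS} gives a module $N$ on which $y$ is a nonzerodivisor, with $N/yN\cong M$. A free resolution of $N$ reduces modulo $y$ to one of $M$. Hence for $X=N$ and for $X=T$ there is an exact sequence
\[
\Ext_T^i(N,X)\xrightarrow{\ y\ }\Ext_T^i(N,X)\longrightarrow\Ext_T^i(N,X/yX)\cong\Ext_R^i(M,X/yX).
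\]
Now apply Nakayama's Lemma.
\end{proof}

\begin{cor}[cf.\ {\cite[Proposition 1.8]{ADS}}]\label{dimone}
Over a local complete intersection $R$ of dimension at most one, a module $M$ with $\Ext_R^2(M,M)=\Ext_R^1(M,R)=0$ is free.
\end{cor}

\begin{proof}
After completing, $R$ is the quotient of a complete regular local ring $T$ by a regular sequence. As $R$ has injective dimension at most one, $\Ext_R^i(M,R)=0$ for all $i\geq1$. The module $N$ of Lemma~\ref{lift} therefore has $\Ext_T^i(N,T)=0$ for all $i\geq 1$. By (\ref{fpd}) it is free, and so is $M$.
\end{proof}

Returning to the Main Theorem, apply Lemma~\ref{lift} with $T=S$. The resulting module $N$ satisfies (\ref{ext}) over $S$, and it suffices to show that $N$ is free. By (\ref{ci}) and Corollary~\ref{dimone}, $N_\p$ is free whenever $\depth S_\p\leq1$. Since $\depth S\leq d$, the Main Theorem follows by applying the next result to $S$ and $N$ (compare \cite[Theorem 1.1(3)]{Kimura}).

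\begin{thm}\label{core}
Let $(R,\m)$ be a local ring of depth $t$, and let $M$ be an $R$-module such that $M_\p$ is free whenever $\depth R_\p\leq1$. If
\begin{align*}
\Ext_R^i(M,M)&=0\quad\text{for } 1\leq i\leq t-1,\\
\Ext_R^i(M,R)&=0\quad\text{for } 1\leq i\leq 2t+1,
\end{align*}
then $M$ is free.
\end{thm}

Two standard dimension shifts prepare for the proof. Versions of both appear in \cite{HL} and in \cite[Lemma 3.12 and Proposition 2.7]{DEL}.

\begin{lemma}\label{syzygy}
Let $R$ be local and let $i,n\geq 1$. If $\Ext_R^i(M,M)=0$ and $\Ext_R^j(M,R)=0$ for $i<j\leq i+n$, then $\Ext_R^i(\syz^nM,\syz^nM)=0$.
\end{lemma}

\begin{proof}
For $1\leq j\leq n$, the connecting map
\[
\Ext_R^{i+j-1}(M,\syz^{j-1}M)\longrightarrow\Ext_R^{i+j}(M,\syz^jM)
\]
is onto, because $\Ext_R^{i+j}(M,R)=0$. So $\Ext_R^i(M,M)=0$ maps onto $\Ext_R^{i+n}(M,\syz^nM)\cong\Ext_R^i(\syz^nM,\syz^nM)$.
\end{proof}

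\begin{lemma}\label{koszul}
Let $\xx=x_1,\dots,x_t$ be a regular sequence in $R$. Suppose that $\Tor_i^R(L,R/(\xx))=0$ for all $i\geq1$ and that $\Ext_R^i(L,L)=0$ for $1\leq i\leq t-1$. Then each $\phi\in\End_R(L)$ with $\phi(L)\subseteq\xx L$ has the form $\sum x_i\phi_i$ with $\phi_i\in\End_R(L)$.
\end{lemma}

\begin{proof}
By the vanishing of $\Tor$, the Koszul complex of $\xx$ on $L$ breaks into exact sequences
\[
0\longrightarrow B_{j+1}\longrightarrow L^{\binom tj}\longrightarrow B_j\longrightarrow0\qquad(1\leq j\leq t),
\]
with $B_1=\xx L$ and $B_{t+1}=0$. Those with $j\geq2$ give injections
\[
\Ext_R^1(L,B_2)\hookrightarrow\Ext_R^2(L,B_3)\hookrightarrow\cdots\hookrightarrow\Ext_R^t(L,B_{t+1})=0.
\]
Thus $\phi\colon L\to B_1$ lifts through $(x_1,\dots,x_t)\colon L^t\to B_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
If $t\leq1$, then $M$ is free by hypothesis, so let $t\geq2$. Fix a maximal regular sequence $\xx=x_1,\dots,x_t$ in $\m$, and let a bar denote reduction modulo $\xx$. Let $(F,\partial)$ be a minimal free resolution of $M$. By (\ref{fpd}) it is enough to prove that $F_{t+1}=0$. Suppose otherwise, and put
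\[
L=\syz^{t+2}M\subseteq\m F_{t+1}.
\]
Since $\pd_R\bar R=t$, we have $H_i(\bar F)=\Tor_i^R(M,\bar R)=0$ for $i>t$. Hence $\Tor_i^R(L,\bar R)=0$ for $i\geq1$ and, as $\bar L=\coker\bar\partial_{t+3}$, the sequence
\begin{equation}\label{exact}
0\longrightarrow\bar L\longrightarrow\bar F_{t+1}\xrightarrow{\ \bar\partial\ }\bar F_t
\end{equation}
is exact.

As $\bar R$ has depth zero, there is an element $s\in R\setminus(\xx)$ with $\m s\subseteq(\xx)$. Let $e$ belong to a basis of $F_{t+1}$, and let $f\colon F_{t+1}\to R$ be the corresponding coordinate function. The entries of $\partial$ lie in $\m$, so $\bar\partial(\bar{se})=0$. By (\ref{exact}), some $v\in L$ is congruent to $se$ modulo $\xx F_{t+1}$, and its class in $\bar L$ is killed by $\m$. That is,
\[
f(v)\notin(\xx)\qquad\text{and}\qquad\m v\subseteq\xx L.
\]

Define $\phi\colon L\to L$ by $\phi(u)=f(u)v$. Since $f(L)\subseteq\m$, we have $\phi(L)\subseteq\xx L$. Lemma~\ref{syzygy} gives $\Ext_R^i(L,L)=0$ for $1\leq i\leq t-1$, because $(t-1)+(t+2)=2t+1$. So $\phi=\sum x_i\phi_i$ with $\phi_i\in\End_R(L)$, by Lemma~\ref{koszul}.

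Finally, $L_\p$ is free wherever $M_\p$ is, so Proposition~\ref{trace} provides a trace $\tr\colon\End_R(L)\to R$. Then
\[
f(v)=\tr(\phi)=\sum x_i\tr(\phi_i)\in(\xx),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{normal}]
The first part is immediate from the Main Theorem. For the second, we may assume that $R$ is normal and local. If $\depth R_\p\leq1$, then $R_\p$ is regular, and $M_\p$ is free by (\ref{fpd}). Thus Theorem~\ref{core} applies.
\end{proof}

\appendix
\section{Traces and Liftings}

We supply the two known constructions used above. The first is essentially \cite[Proposition A.2]{HL}, stated in terms of depth.

\begin{prop}\label{trace}
Let $L$ be an $R$-module such that $L_\p$ is free whenever $\depth R_\p\leq1$. There is an $R$-linear map $\tr\colon\End_R(L)\to R$ which, for all $f\in\Hom_R(L,R)$ and $v\in L$, sends the endomorphism $u\mapsto f(u)v$ to $f(v)$.
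\end{prop}

\begin{proof}
Let $\alpha\colon\Hom_R(L,R)\otimes_RL\to\End_R(L)$ send $f\otimes v$ to $u\mapsto f(u)v$. It is an isomorphism at each prime where $L$ is free. For any module $X$, the least $i$ with $\Ext_R^i(X,R)\neq0$ is the infimum of $\depth R_\p$ over the support of $X$ \cite[Proposition 1.2.10]{BH}. Therefore
\[
\Hom_R(\ker\alpha,R)=0\qquad\text{and}\qquad\Ext_R^1(\coker\alpha,R)=0.
\]
By the first equality, the map $f\otimes v\mapsto f(v)$ factors through $\im\alpha$. By the second, it extends from $\im\alpha$ to $\End_R(L)$.
\end{proof}

The second is the lifting theorem of Auslander, Ding, and Solberg \cite[Proposition 1.6]{ADS}. We give the usual argument by successive approximation; the first obstruction in it is the Eisenbud operator.

\begin{prop}\label{ADS}
Let $T$ be a complete local ring, let $y$ be a nonzerodivisor in its maximal ideal, and put $R=T/(y)$. If $M$ is an $R$-module with $\Ext_R^2(M,M)=0$, then $M\cong N/yN$ for a $T$-module $N$ on which $y$ is a nonzerodivisor.
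\end{prop}

\begin{proof}
Lift the matrices in a free resolution of $M$ to $T$. This gives a graded free $T$-module $G$ with an endomorphism $\partial$ of degree $-1$ such that $\partial^2\equiv0\pmod y$.

Suppose that $\partial^2=y^ng$ for some $n\geq1$. Since $y$ is a nonzerodivisor, $g$ commutes with $\partial$, so it induces a chain map of degree $-2$ on the resolution $G/yG$. This map is null-homotopic because $\Ext_R^2(M,M)=0$. Thus $g\equiv\partial h+h\partial\pmod y$ for some $h$ of degree $-1$, and
\[
(\partial-y^nh)^2=y^n(g-\partial h-h\partial)+y^{2n}h^2\equiv0\pmod{y^{n+1}}.
\]
Replace $\partial$ by $\partial-y^nh$ and repeat. As $T$ is complete, these maps converge in each degree to a differential on $G$, and $G/yG$ is still the given resolution.

The homology sequence of $0\to G\xrightarrow{y}G\to G/yG\to0$ ends with
\[
0=H_1(G/yG)\longrightarrow H_0(G)\xrightarrow{\ y\ }H_0(G)\longrightarrow M\longrightarrow0,
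\]
so we may take $N=H_0(G)$.
\end{proof}

\end{document}
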